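\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true, linkcolor=black, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\newtheorem{example}[theorem]{Example}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\ADV}{\mathrm{ADV}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DET}{\mathrm{DET}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\vec}[1]{{\mathbf #1}}

\title{One Weighted Matching Suffices for the Online $k$-Taxi Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online $k$-taxi problem, passengers appear one at a time in a metric space, and one of $k$ taxis must carry each of them from a pickup point to a destination. Only the distance driven empty is charged.

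Coester, Huang and Poon recently proved that, on every metric space, the ratio $9^{k-1}$ can be achieved against adaptive online adversaries. Their analysis uses $k$ optimal partial matchings and compares them along alternating paths. We give a short proof of the same theorem. The algorithm tosses $k-1$ biased coins per request, and the potential is the weighted length of a single perfect matching, which need not be optimal. Each coin toss is analyzed on its own, using only the triangle inequality.
\end{abstract}

\section{Introduction}

The online $k$-taxi problem~\cite{FRR90} asks us to dispatch $k$ taxis in a metric space $(V,d)$. A request $(r,s)$ stands for a passenger who wants to ride from $r$ to $s$, and a taxi has to be assigned to it before the next request is revealed. If every ride has length zero, we recover the $k$-server problem~\cite{MMS90}.

We study the ``hard'' version, in which a taxi pays for the trip to $r$ and nothing for the ride to $s$. Charging for the ride as well gives the ``easy'' version, which is equivalent to $k$-server~\cite{CK19}.

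For a long time, the guarantees for general metrics either required $k\le3$~\cite{CK19,CP25} or grew with the size or aspect ratio of the space~\cite{CK19,BCN23,GKP24}. Coester, Huang and Poon~\cite{CHP26} removed both restrictions with a $9^{k-1}$-competitive algorithm. They keep the taxis in a list, and their potential charges each prefix of the list for its cheapest injection into the adversary's taxis. These $k$ injections can disagree with one another. Most of their proof goes into controlling the disagreement, through alternating paths and a recurrence for the matching cost in balls around the pickup point. This gives $3\cdot9^{k-1}$, and a further argument removes the factor $3$. We know of no other proof.

\subsection{Our Results}

We give a short, self-contained proof of their main theorem, with the same ratio and the same adversary.

\begin{theorem}[\cite{CHP26}]\label{thm:main}
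For every $k$ and every metric space, the online $k$-taxi problem admits a randomized algorithm that is $9^{k-1}$-competitive against adaptive online adversaries.
\end{theorem}

Their deterministic bound follows in the same way as before.

\begin{corollary}[\cite{CHP26}]\label{cor:det}
For every $k$ and every metric space, the online $k$-taxi problem admits an $81^{k-1}$-competitive deterministic algorithm.
\end{corollary}

From~\cite{CHP26} we take the list of taxis, the scan that swaps taxis into its first position, and the division of the analysis into positions before, at, and after a distinguished index $\ell$. Two ideas are new. First, we use one matching and update it by an explicit rule. Our potential is exactly what theirs becomes if each prefix is charged for its edges in this common matching, in place of its own optimal injection. There is then no disagreement to control. Second, we lower the coefficient of the first edge by a factor of $9$ at each step of the scan. The potential is then nonincreasing in expectation at \emph{every step}, so the proof never has to consider more than two edges at once.

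We also simplify the algorithm, replacing the rank weights and exponential random variables of~\cite{CHP26} by one coin rule that is the same at every position. This change is only a convenience: Appendix~\ref{app:original} shows that our proof covers their algorithm too.

\subsection{Related Work}

Our coin rule is the case $k=2$ of the algorithm in~\cite{CHP26}. It is a biased form of the Harmonic $k$-server algorithm~\cite{RS94}, which was proved competitive in~\cite{Gro91,BG00} and polynomially competitive in~\cite{Hua26}. The two-to-one bias against the most recently used taxi goes back to \textsc{BiasedDC}, the deterministic $9$-competitive $2$-taxi algorithm of Coester and Koutsoupias~\cite{CK19}. Its potential is three times a minimum matching, and the same factor $3$ appears in ours. A distorted matching is one component of the potential for three taxis in~\cite{CP25}.

Exponential dependence on $k$ cannot be avoided against adaptive online adversaries, where $2^k-1$ is a lower bound~\cite{CK19}. For two taxis, the ratio $9$ is optimal in this model~\cite[Appendix~A]{CHP26}.

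\section{Preliminaries}

The algorithm and the adversary each have $k$ taxis, which start at the same locations of a metric space $(V,d)$. Several taxis may share a point. In round $t$, an \emph{adaptive online adversary} picks a request $(r,s)$ knowing everything that happened in earlier rounds. It commits to its own way of serving the request before the algorithm makes the random choices of that round. Let $\ALG_t$ and $\ADV_t$ be the distances driven empty by the two players in round $t$, and let $\ALG$ and $\ADV$ be their totals.

The algorithm is \emph{$\rho$-competitive} if there is a constant $\beta$ with $\E[\ALG]\le\rho\,\E[\ADV]+\beta$ for every such adversary. For a deterministic algorithm, the comparison is with the optimal offline cost $\OPT$ of each request sequence. All our bounds have $\beta=0$.

\section{Algorithm Description}

The state of the algorithm is a list $\vec x=(x_1,\dots,x_k)$ of its taxi locations. When $(r,s)$ arrives, it performs a \emph{scan} consisting of steps $m=2,\dots,k$. In step $m$, the taxi in position $m$ gets one chance to trade places with the taxi currently in position $1$. The taxi that is in position $1$ after the scan takes the passenger. Algorithm~\ref{alg:taxi} gives the details. Swaps only change the list, and cost nothing.

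\begin{algorithm}[ht]
\caption{$k$-Taxi by Pairwise Comparisons}\label{alg:taxi}
\begin{algorithmic}
\State List the taxis in any order as $(x_1,\dots,x_k)$.
\For{each request $(r,s)$}
  \For{$m=2,\dots,k$}
    \State $a\gets d(x_1,r)$ and $b\gets d(x_m,r)$
    \State Swap $x_1$ and $x_m$ with probability $p=2a/(2a+b)$, where $p=0$ if $a=b=0$.
  \EndFor
  \State Drive the taxi at $x_1$ to $r$ and on to $s$, and set $x_1\gets s$.
\EndFor
\end{algorithmic}
\end{algorithm}

The analysis uses just one fact about $p$, which also holds when $a$ or $b$ is zero:
\begin{equation}\label{eq:balance}
p\,b=2(1-p)\,a.
\end{equation}

\begin{example}
On the real line, let $\vec x=(1,2,6)$ and $r=0$. Step $2$ produces $(2,1,6)$ with probability $1/2$. From there, step $3$ produces $(6,1,2)$ with probability $2/5$. If both swaps occur, the algorithm pays $6$ and ends the round with the list $(s,1,2)$.
\end{example}

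\section{The Analysis}

For the analysis, we keep the adversary's taxis in a list $\vec y=(y_1,\dots,y_k)$ as well, and regard $x_i$ as matched to $y_i$. We are free to reorder this list, since the order has no effect on either player. For $1\le m\le k$, let
\[
\Phi_m(\vec x,\vec y)=9^{k-m}\,d(x_1,y_1)+3\sum_{i=2}^k 9^{k-i}\,d(x_i,y_i).
\]
The potential is $\Phi_1$ between scans, and $\Phi_m$ after step $m$ of a scan. Only the coefficient of the first edge depends on $m$. Initially we take $\vec y=\vec x$, so the potential starts at zero.

\subsection{Setup}

The theorem reduces to the following statement about one scan.

\begin{property}\label{prop:scan}
Fix a pickup point $r$ and lists $\vec x,\vec y$ such that $r$ occurs in $\vec y$. Let $\vec x^*$ be the random list that the scan produces from $\vec x$. There is a reordering $\vec y^*$ of $\vec y$, depending on the outcome of the scan, such that
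\[
y_1^*=r\qquad\text{and}\qquad \E[\Phi_k(\vec x^*,\vec y^*)]\le\Phi_1(\vec x,\vec y).
\]
\end{property}

\begin{lemma}\label{lem:implication}
Property~\ref{prop:scan} implies that $\E[\ALG]\le9^{k-1}\,\E[\ADV]$ for every adaptive online adversary.
\end{lemma}

\begin{proof}
Let $\Phi^{(t)}$ be the value of $\Phi_1$ at the end of round $t$. Condition on the earlier rounds and on the adversary's request $(r,s)$ and move in round $t$. The round has three parts.
\begin{itemize}
\item The adversary brings a taxi to $r$. No coefficient of $\Phi_1$ exceeds $9^{k-1}$, so $\Phi_1$ grows by at most $9^{k-1}\ADV_t$.
\item The algorithm scans its list, and we reorder $\vec y$ as in Property~\ref{prop:scan}. The potential, which is now $\Phi_k$, does not grow in expectation. Its first term is $d(x_1^*,r)=\ALG_t$.
\item The first taxi of each list carries the passenger to $s$. The first edge now has length zero and the other edges are unchanged, so $\Phi^{(t)}=\Phi_k(\vec x^*,\vec y^*)-\ALG_t$.
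\end{itemize}
Together these give the conditional bound
\begin{equation}\label{eq:round}
\E\bigl[\ALG_t+\Phi^{(t)}\bigr]\le\Phi^{(t-1)}+9^{k-1}\ADV_t.
\end{equation}
We may assume $\E[\ADV]<\infty$, and then every $\E[\Phi^{(t)}]$ is finite by induction. Take full expectations in~\eqref{eq:round} and sum over $t\le T$, counting rounds after the adversary stops as rounds in which nothing changes. As $\Phi^{(0)}=0$ and $\Phi^{(T)}\ge0$, we get $\E[\sum_{t\le T}\ALG_t]\le9^{k-1}\E[\ADV]$. Now let $T\to\infty$.
\end{proof}

\subsection{Proof Idea}

Step $m$ involves only the edges in positions $1$ and $m$. In units of $9^{k-m}$, their coefficients are $9$ and $3$ before the step, and $1$ and $3$ after it. So if the two online taxis keep their partners, neither edge becomes more expensive, whether or not they swap.

We therefore let all taxis keep their partners until the scan reaches the adversary's taxi at $r$. We then put that taxi in position $1$ and leave it there. From this step on, one outcome of the coin may raise the potential, but the other lowers it, and~\eqref{eq:balance} makes the gain cover the loss.

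\subsection{The Potential Change at Each Step}\label{sec:steps}

\begin{lemma}\label{lem:scan}
Algorithm~\ref{alg:taxi} satisfies Property~\ref{prop:scan}.
\end{lemma}

\begin{proof}
Before the scan, fix an index $\ell$ with $y_\ell=r$. In step $m$, update $\vec y$ as follows:
\begin{itemize}
\item if $m<\ell$, swap $y_1$ and $y_m$ exactly when the algorithm swaps $x_1$ and $x_m$;
\item if $m=\ell$, swap $y_1$ and $y_m$ whatever the algorithm does;
\item if $m>\ell$, leave $\vec y$ unchanged.
\end{itemize}
Steps $m<\ell$ do not touch position $\ell$. Hence $y_1=r$ from the end of step $\ell$ onwards (from the start, if $\ell=1$). In particular, $y_1^*=r$.

Now fix a step $m$ and condition on the preceding steps. Write $\vec x,\vec y$ for the lists just before the step and $\vec x',\vec y'$ for the lists just after it. Then $\Phi_m(\vec x',\vec y')-\Phi_{m-1}(\vec x,\vec y)=9^{k-m}\delta$, where
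\[
\delta=d(x_1',y_1')+3\,d(x_m',y_m')-9\,d(x_1,y_1)-3\,d(x_m,y_m).
\]
We show that $\E[\delta]\le0$. Recall that $a=d(x_1,r)$ and $b=d(x_m,r)$, so that $d(x_1,x_m)\le a+b$. Below, ``swap'' and ``no swap'' refer to the algorithm's choice.

\medskip\noindent\textbf{Steps $m<\ell$.} Both online taxis keep their partners, and
\begin{align*}
\text{no swap:}\quad&\delta=-8\,d(x_1,y_1)\le0,\\
\text{swap:}\quad&\delta=-6\,d(x_1,y_1)-2\,d(x_m,y_m)\le0.
\end{align*}

\noindent\textbf{Step $m=\ell$.} Here $y_1'=y_m=r$ and $y_m'=y_1$. Since $d(x_m,y_1)\le a+b+d(x_1,y_1)$,
\begin{align*}
\text{no swap:}\quad&\delta=a+3\,d(x_m,y_1)-9\,d(x_1,y_1)-3b\le4a,\\
\text{swap:}\quad&\delta=b+3\,d(x_1,y_1)-9\,d(x_1,y_1)-3b\le-2b.
\end{align*}
By~\eqref{eq:balance}, $\E[\delta]\le4(1-p)a-2pb=0$.

\medskip\noindent\textbf{Steps $m>\ell$.} Here $y_1'=y_1=r$ and $y_m'=y_m$. Since $d(x_1,y_m)\le a+b+d(x_m,y_m)$,
\begin{align*}
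\text{no swap:}\quad&\delta=a-9a=-8a,\\
\text{swap:}\quad&\delta=b+3\,d(x_1,y_m)-9a-3\,d(x_m,y_m)\le4b.
\end{align*}
By~\eqref{eq:balance}, $\E[\delta]\le-8(1-p)a+4pb=0$.

\medskip
No step increases the expected potential. Chaining the steps $m=2,\dots,k$ gives the inequality in Property~\ref{prop:scan}.
\end{proof}

Lemmas~\ref{lem:implication} and~\ref{lem:scan} prove Theorem~\ref{thm:main}.

\section{Derandomizing the Algorithm}

Nothing in this section is new. We apply the method of Ben-David et al.~\cite{BBKTW94}, as in~\cite[Section~5]{CHP26}, to our potential.

\begin{proof}[Proof of Corollary~\ref{cor:det}]
For a multiset $Y$ of $k$ points, let $\Psi(\vec x,Y)$ be the minimum of $\Phi_1(\vec x,\vec y)$ over all orderings $\vec y$ of $Y$. Suppose that some way of serving a request takes $Y$ to $Y^+$ at cost $c$. Let Algorithm~\ref{alg:taxi} serve the same request from $\vec x$, paying $C$ and ending with the list $\vec x^+$. Applying~\eqref{eq:round} to the best ordering of $Y$ gives
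\begin{equation}\label{eq:psi}
\E\bigl[C+\Psi(\vec x^+,Y^+)\bigr]\le\Psi(\vec x,Y)+9^{k-1}c.
\end{equation}

Let $Y_t$ be the multiset of taxi locations after $t$ requests in a simulated run of Algorithm~\ref{alg:taxi}, and let $\ALG_t$ be that run's cost in round $t$. The distribution of $Y_t$ has finite support and is determined by the requests so far. In round $t$, the deterministic algorithm enumerates the possible outcomes $(C,\vec x^+)$ from its own list $\vec x^{t-1}$. It adopts an outcome $(\DET_t,\vec x^t)$ that minimizes $C+\E_{Y_t}[\Psi(\vec x^+,Y_t)]$.

The distribution of $(C,\vec x^+)$ does not depend on the simulated run, and a minimum is at most an average. So averaging~\eqref{eq:psi} over the simulated run yields
\[
\DET_t+\E[\Psi(\vec x^t,Y_t)]\le\E[\Psi(\vec x^{t-1},Y_{t-1})]+9^{k-1}\,\E[\ALG_t].
\]
As $\Psi$ is nonnegative and starts at zero, $\sum_t\DET_t\le9^{k-1}\E[\ALG]$. Finally, $\E[\ALG]\le9^{k-1}\OPT$ by Lemmas~\ref{lem:implication} and~\ref{lem:scan}, applied to the adversary that issues the given sequence and serves it optimally.
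\end{proof}

\subsection*{AI Methodology}
The argument and the text were produced by Claude, an AI model, working from~\cite{CHP26}. The proofs have not been checked in a proof assistant.

\appendix
\section{The Same Proof for the Original Algorithm}\label{app:original}

This appendix is not needed for Theorem~\ref{thm:main}. The algorithm of~\cite{CHP26} differs from Algorithm~\ref{alg:taxi} only in how it decides on swaps. Let $w_1=1$ and $w_m=2\sum_{i<m}w_i$ for $m\ge2$, and let $d_i=d(x_i,r)$ before the scan. It draws independent exponential variables $\zeta_i$ of rate $w_i/d_i$, with $\zeta_i=0$ if $d_i=0$. It swaps in step $m$ if and only if $\zeta_m<\min_{i<m}\zeta_i$.

\begin{lemma}
The algorithm of~\cite{CHP26} satisfies Property~\ref{prop:scan}, and hence is $9^{k-1}$-competitive against adaptive online adversaries.
\end{lemma}

\begin{proof}
Fix a step $m$. Let $\xi$ be the indicator of a swap in this step, and define $a$, $b$ and $\delta$ as in Section~\ref{sec:steps}. With expectations taken over the whole scan, we claim that
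\begin{equation}\label{eq:averaged}
\E[\xi b]=2\,\E[(1-\xi)a].
\end{equation}
The taxi in position $1$ after step $m$ is at distance $\xi b+(1-\xi)a$ from $r$. If $d_i=0$ for some $i\le m$, this distance is almost surely zero, and both sides of~\eqref{eq:averaged} vanish. Otherwise, put $Z=\sum_{i\le m}w_i/d_i$. Each of $\zeta_1,\dots,\zeta_m$ is the smallest of these variables with probability proportional to its rate. So this taxi comes from position $i\le m$ with probability $w_i/(d_iZ)$, and $\xi=1$ exactly when $i=m$. The two sides of~\eqref{eq:averaged} are therefore $w_m/Z$ and $2\sum_{i<m}w_i/Z$, which are equal.

The index $\ell$ is fixed before the scan, and the bounds on $\delta$ in Section~\ref{sec:steps} hold for each outcome, however the swaps are chosen. They read $\delta\le0$ for $m<\ell$, $\delta\le4(1-\xi)a-2\xi b$ for $m=\ell$, and $\delta\le-8(1-\xi)a+4\xi b$ for $m>\ell$. In each case~\eqref{eq:averaged} gives $\E[\delta]\le0$. Chaining the steps proves Property~\ref{prop:scan}, and Lemma~\ref{lem:implication} applies unchanged.
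\end{proof}

\end{document}
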